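\documentclass{amsart}
\usepackage{amsfonts,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Lip}{\mathrm{Lip}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Monotone curves and the first $p$-Laplace eigenvalue]{Monotone curves and equivariant maximizers of the first $p$-Laplace eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ariturk proved that, for $p \ge 2n-1$, the first Dirichlet eigenvalue of the $p$-Laplacian on $O(n) \times O(n)$-invariant hypersurfaces in $\R^{2n}$ bounded by a given orbit is maximized by a $C^1$ embedded hypersurface or by Simons' cone.
We give a short proof, which uses no eigenfunctions and works for every $p>1$.
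We also show that the cone is never the maximizer when $p \ge 2n-1$, and we reprove that it is not the maximizer when $p=2$ and $n \le 5$.
\end{abstract}

\maketitle

\section{Introduction}

This article gives an elementary proof of an existence theorem of Ariturk \cite{Ar3} for hypersurfaces which maximize an eigenvalue.
The setting is that of Simons' cone in $\R^8$.
Simons \cite{Si} proved that this cone is stable, and Bombieri, De Giorgi, and Giusti \cite{BDGG} proved that it minimizes area.
Ariturk kept the symmetry of the cone and replaced area by the first eigenvalue of the $p$-Laplacian.

Let $n \ge 2$, and let $G = O(n) \times O(n)$ act on $\R^n \times \R^n$.
Given radii $x_0 \ge y_0 > 0$, let $\cO$ be the orbit $\{ (X,Y) : |X|=x_0, |Y|=y_0 \}$.
Denote by $\cS$ the class of compact $G$-invariant $C^1$ immersed hypersurfaces whose boundary is $\cO$.
(Compactness is implicit in \cite{Ar3}. Without it, thin collars of $\cO$ would have arbitrarily large eigenvalues.)
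For $\Sigma$ in $\cS$ and $1<p<\infty$, set
\begin{equation}
	\lambda_{1,p}(\Sigma) = \inf_f \frac{\int_\Sigma |\nabla f|^p \,dV}{\int_\Sigma |f|^p \,dV},
\end{equation}
where $f$ ranges over the non-zero Lipschitz functions vanishing on the boundary.
When $x_0=y_0$, the same formula defines $\lambda_{1,p}(\Gamma)$ for Simons' cone
\begin{equation}
	\Gamma = \Big\{ (X,Y) \in \R^n \times \R^n : |X| = |Y| \le x_0 \Big\}.
\end{equation}
For $p \ge 2n-1$, the following statement is the main theorem of \cite{Ar3}.

\begin{Theorem}
\label{main}
Let $n \ge 2$ and $p>1$.
Suppose that $x_0 \neq y_0$, or that $x_0=y_0$ and
\begin{equation}
\label{gap}
	\lambda_{1,p}(\Gamma) < \sup \Big\{ \lambda_{1,p}(\Sigma) : \Sigma \in \cS \Big\}.
\end{equation}
Then the supremum of $\lambda_{1,p}$ over $\cS$ is attained by a $C^1$ embedded hypersurface.
\end{Theorem}

Ariturk verified \eqref{gap} for $p$ beyond an unspecified threshold depending on $n$, and for $p=2$ with $n \le 5$.
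Our second theorem recovers these cases and shows that \eqref{gap} is automatic in the whole range $p \ge 2n-1$.
It is not used to prove Theorem \ref{main}.

\begin{Theorem}
\label{cone}
Let $x_0=y_0$.
Then \eqref{gap} holds if $p \ge 2n-1$, and also if $p=2$ and $n \le 5$.
\end{Theorem}

Extremal problems of this kind for hypersurfaces of revolution were studied by Abreu and Freitas \cite{AF}, by Colbois, Dryden, and El Soufi \cite{CDES}, and by Ariturk \cite{Ar1,Ar2}.
The only earlier proof of Theorem \ref{main} that we know is the one in \cite{Ar3}, for $p \ge 2n-1$, which takes fifteen lemmas.
It finds a maximizing profile curve in a degenerate metric space and improves it by several rearrangements.
Regularity is then obtained from positive eigenfunctions and inversions in small circles.

Our proof takes five short lemmas and rests on two observations.
First, forcing both coordinates of a profile curve to decrease does not lower the eigenvalue.
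This bounds the Euclidean length, so compactness is immediate.
Second, if we choose a \emph{shortest} maximizer, then we never have to show that a modification strictly raises the eigenvalue.
This removes the need for eigenfunctions.

Several ingredients come from earlier work.
The reduction to curves, the comparison in Lemma \ref{slow}, the idea of making $x^2-y^2$ monotone while fixing $xy$, and the replacement of an arc by its chord all appear in \cite{Ar3}; see Lemmas 3.1, 3.5, and 4.5 there.
We use the chord quantitatively, as is usual for almost length minimizing curves.
Lemma \ref{unfold} is related to the unrolling of a meridian in \cite{Ar1}, and its use of a monotone ratio of volume densities is familiar from the comparison theorems of Cheng \cite{Ch} and Kasue \cite{Ka}.
For the case $p=2$ of Theorem \ref{cone}, the variation of the cone and the resulting integral criterion are taken from \cite[Section 5]{Ar3}, although we justify and verify the criterion differently.
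No result of \cite{Ar3} is assumed.

Section 2 translates both theorems into statements about plane curves.
Section 3 produces a shortest maximizer, and Section 4 shows that it is regular, which proves Theorem \ref{main}.
Section 5 contains the proof of Theorem \ref{cone}.

\section{Reformulation}

In this section we pass from hypersurfaces to curves in the quadrant $Q = [0,\infty)^2$.
Define $\pi:\R^{2n} \to Q$ by $\pi(X,Y) = (|X|,|Y|)$, and let $m=n-1$.
Up to a constant factor, the volume of the orbit over $(x,y)$ is
\begin{equation}
	F(x,y) = (2xy)^m.
\end{equation}
For a curve $\alpha:[0,L] \to Q$ with $L>0$, write $F_\alpha = F \circ \alpha$ and $L(\alpha)=L$.
We call $\alpha$ \emph{admissible} if it is $1$-Lipschitz, $F_\alpha>0$ on $[0,L)$, and $F_\alpha(L)=0$.
In that case set
\begin{equation}
\label{rq}
	\lambda(\alpha) = \inf \left\{ \frac{\int_0^L |w'|^p F_\alpha \,dt}{\int_0^L |w|^p F_\alpha \,dt} : w \in \Lip_0[0,L],\ w \not\equiv 0 \right\},
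\end{equation}
where $\Lip_0[0,L]$ consists of the Lipschitz functions with $w(0)=0$.
We use this formula even when $\alpha$ does not have unit speed.
Let $\cR$ be the set of admissible curves starting at $(x_0,y_0)$, and let
\begin{equation}
	\Lambda = \sup \Big\{ \lambda(\alpha) : \alpha \in \cR \Big\}.
\end{equation}

We first check that every $\Sigma$ in $\cS$ satisfies
\begin{equation}
\label{upper}
	\lambda_{1,p}(\Sigma) \le \Lambda.
\end{equation}
By invariance, the part of $\Sigma$ over the interior of $Q$ is the product of a $C^1$ immersed one-manifold with $\Sph^m \times \Sph^m$.
Let $\alpha(t) = (x(t),y(t))$, $0 \le t < L$, be the component issuing from $\partial \Sigma$, parametrized by arc length.
The corresponding piece $U$ of $\Sigma$ has metric $dt^2 + x^2 g_{\Sph^m} + y^2 g_{\Sph^m}$, so its volume density is a constant multiple of $F_\alpha$.
The intrinsic distance $d$ to $\partial \Sigma$ equals $t$ on $U$ and is at least $L$ elsewhere.
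Since $\Sigma$ is compact and has no other boundary, $L$ is finite and $\alpha$ ends on $\partial Q$.
Thus $\alpha$ is in $\cR$.
For $w$ in $\Lip_0[0,L]$, the function $w(\min(d,L))$ is constant off $U$, so its Rayleigh quotient on $\Sigma$ is at most the quotient in \eqref{rq}.
Hence $\lambda_{1,p}(\Sigma) \le \lambda(\alpha)$, and \eqref{upper} follows.

Let $\cC$ consist of the simple unit speed $C^1$ curves in $\cR$ which meet $\partial Q$ orthogonally at a point other than the origin.
For $\alpha$ in $\cC$, the preimage $\Sigma_\alpha$ of its image under $\pi$ is an embedded member of $\cS$.
Indeed, near the last orbit it has the form $|X| = f(|Y|)$ or $|Y|=f(|X|)$, where $f$ is positive and $C^1$ with $f'(0)=0$.
If $x_0=y_0$, let $\sigma$ be the unit speed segment from $(x_0,y_0)$ to the origin.
Then
\begin{equation}
\label{equal}
	\lambda_{1,p}(\Sigma_\alpha) = \lambda(\alpha), \qquad \lambda_{1,p}(\Gamma) = \lambda(\sigma).
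\end{equation}
Invariant test functions give one inequality.
For the other, apply \eqref{rq} along each meridian $t \mapsto (x(t)\xi, y(t)\zeta)$ and integrate over $(\xi,\zeta)$ in $\Sph^m \times \Sph^m$.

\begin{Lemma}
\label{curves}
Let $p>1$.
Either $\lambda(\alpha)=\Lambda$ for some $\alpha$ in $\cC$, or $x_0=y_0$ and $\lambda(\sigma)=\Lambda$.
\end{Lemma}

This implies Theorem \ref{main}.
By \eqref{upper} and \eqref{equal}, the hypothesis of the theorem excludes the second alternative, and in the first alternative $\Sigma_\alpha$ is a maximizer.

\begin{Lemma}
\label{notsigma}
Let $x_0=y_0$.
If $p \ge 2n-1$, or if $p=2$ and $n \le 5$, then $\lambda(\sigma) < \Lambda$.
\end{Lemma}

In these cases the first alternative of Lemma \ref{curves} must hold, so the supremum over $\cS$ equals $\Lambda$.
This gives Theorem \ref{cone}.

\section{Existence}

In this section we find a shortest maximizer in $\cR$.
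Call a curve in $\cR$ \emph{monotone} if it has unit speed almost everywhere and both of its coordinates are non-increasing.
Such a curve satisfies $(x+y)' \le -1$, so it is simple and has length at most $x_0+y_0$.
The first lemma shows that these are the only curves we need.

\begin{Lemma}
\label{unfold}
For every $\alpha$ in $\cR$ there is a monotone curve $\beta$ with $L(\beta) \le L(\alpha)$ and $\lambda(\beta) \ge \lambda(\alpha)$.
\end{Lemma}

\begin{proof}
Write $\alpha=(x,y)$.
Define $\beta = (\tilde x, \tilde y)$ by $\beta(0)=(x_0,y_0)$ and
\begin{equation}
	\tilde x' = -|x'|, \qquad \tilde y' = -\sqrt{1-|x'|^2} \le -|y'|.
\end{equation}
Then $\tilde x \le x$ and $\tilde y \le y$, so $\beta$ first reaches $\partial Q$ at a time $T \le L(\alpha)$.
Stopping it there gives a monotone curve.
Almost everywhere on $[0,T)$ we have $\tilde x'/\tilde x \le -|x'|/x \le x'/x$, and likewise $\tilde y'/\tilde y \le y'/y$.
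Hence the positive, locally Lipschitz function $\rho = F_\beta/F_\alpha$ is non-increasing on $[0,T)$.

Given $w$ in $\Lip_0[0,T]$, put
\begin{equation}
	\Phi(s) = \int_0^s \Big( |w'|^p - \lambda(\alpha) |w|^p \Big) F_\alpha \,dt.
\end{equation}
Using $t \mapsto w(\min(t,s))$ as a test function for $\alpha$ shows that $\Phi(s) \ge 0$.
For $s<T$, integration by parts gives
\begin{equation}
	\int_0^s \Big( |w'|^p - \lambda(\alpha) |w|^p \Big) F_\beta \,dt = \rho(s)\Phi(s) - \int_0^s \rho' \Phi \,dt \ge 0.
\end{equation}
Letting $s \to T$ proves that $\lambda(\beta) \ge \lambda(\alpha)$.
\end{proof}

Call a curve \emph{optimal} if it is monotone, satisfies $\lambda=\Lambda$, and has the least value of $L$ among all curves in $\cR$ with $\lambda=\Lambda$.

\begin{Lemma}
\label{exist}
An optimal curve exists.
\end{Lemma}

\begin{proof}
Let $\alpha_k$ be any sequence in $\cR$ with $\lambda(\alpha_k) \to \Lambda$.
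Let $\beta_k$ be the monotone curves given by Lemma \ref{unfold}, extended by constants to $[0,T]$, where $T=x_0+y_0$.
By the Arzel\`a--Ascoli theorem, along a subsequence $\beta_k$ converges uniformly to a $1$-Lipschitz curve $\gamma$.
The function $F_\gamma$ has a first zero $L$, and $0 < L \le \limsup L(\alpha_k)$.
Take a non-zero $w$ in $\Lip_0[0,L]$ and extend it by a constant to $[0,T]$.
Since $F_{\beta_k}$ vanishes after time $L(\beta_k)$,
\begin{equation}
	\lambda(\beta_k) \int_0^L |w|^p F_{\beta_k} \,dt \le \int_0^T |w'|^p F_{\beta_k} \,dt = \int_0^L |w'|^p F_{\beta_k} \,dt.
\end{equation}
In the limit we find that $\Lambda$ is finite and is attained by $\gamma|_{[0,L]}$.

Now repeat the argument with a sequence of maximizers $\alpha_k$ for which $L(\alpha_k)$ tends to its infimum over all maximizers.
This gives a maximizer with least $L$, and Lemma \ref{unfold} makes it monotone.
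\end{proof}

\section{Regularity}

In this section we show that an optimal curve is $\sigma$ or belongs to $\cC$.
We compare it with two other curves, using the following change of variables.

\begin{Lemma}
\label{slow}
Let $\alpha$ and $\beta$ be admissible curves on the same interval $[0,L]$.
Suppose that almost everywhere
\begin{equation}
\label{comp}
	|\beta'| F_\beta \le F_\alpha \qquad \text{and} \qquad |\beta'|^{p-1} F_\alpha \le F_\beta.
\end{equation}
Then the arc length parametrization $\gamma$ of $\beta$ satisfies $\lambda(\gamma) \ge \lambda(\alpha)$.
If moreover $\alpha$ is optimal and $\beta$ is in $\cR$, then $|\beta'|=1$ almost everywhere.
\end{Lemma}

\begin{proof}
The curve $\gamma$ is admissible, and $\beta = \gamma \circ \ell$ with $\ell(t) = \int_0^t |\beta'|$.
Let $w$ be in $\Lip_0[0,\ell(L)]$.
Testing $\alpha$ with $w \circ \ell$ and using \eqref{comp},
\begin{equation}
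\begin{split}
	\lambda(\alpha) \int_0^{\ell(L)} |w|^p F_\gamma \,ds
	&\le \lambda(\alpha) \int_0^L |w \circ \ell|^p F_\alpha \,dt \\
	&\le \int_0^L |w' \circ \ell|^p |\beta'|^p F_\alpha \,dt
	\le \int_0^{\ell(L)} |w'|^p F_\gamma \,ds.
\end{split}
\end{equation}
So $\lambda(\gamma) \ge \lambda(\alpha)$.
If $\alpha$ is optimal and $\beta$ is in $\cR$, then $\gamma$ is a maximizer, so $\ell(L) \ge L$.
As $|\beta'| \le 1$, this forces $|\beta'|=1$ almost everywhere.
\end{proof}

The first comparison controls the curve where it reaches $\partial Q$.
We identify $(x,y)$ with $x+iy$, so that the square root maps the closed upper half-plane onto $Q$.

\begin{Lemma}
\label{end}
Let $\alpha=(x,y)$ be optimal.
After possibly interchanging $x$ and $y$ in the case $x_0=y_0$, the function $u=x^2-y^2$ is non-negative and non-decreasing.
\end{Lemma}

\begin{proof}
We have $\alpha^2 = u+iv$ with $v=2xy$, and $u(0) \ge 0$.
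Define
\begin{equation}
	\tilde u(t) = u(0) + \int_0^t |u'| \,ds, \qquad \beta = \sqrt{\tilde u + iv}.
\end{equation}
Then $\beta(0)=\alpha(0)$ and $F_\beta=F_\alpha$.
Also $\tilde u \ge |u|$, so $|\beta| \ge |\alpha|$.
The curve $\beta$ is continuous on $[0,L]$ and locally Lipschitz on $[0,L)$, where $L=L(\alpha)$.
Since $\beta^2$ and $\alpha^2$ have the same speed, $|\beta'| = |\alpha|/|\beta| \le 1$ almost everywhere.
Thus $\beta$ is in $\cR$ and \eqref{comp} holds.
By Lemma \ref{slow} and continuity, $|\beta|=|\alpha|$, which means that $|u|=\tilde u$.
So $|u|$ is non-decreasing, and in particular $u$ does not change sign.
If $u \le 0$, then $x_0=y_0$ and we interchange the coordinates.
\end{proof}

The second comparison bounds the curvature away from $\partial Q$.

\begin{Lemma}
\label{chord}
If $\alpha$ is optimal and $0<T<L(\alpha)$, then $\alpha$ is $C^{1,1}$ on $[0,T]$.
\end{Lemma}

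\begin{proof}
The arc $\alpha([0,T])$ lies in a compact rectangle in the interior of $Q$.
Let $M$ be a Lipschitz constant for $\log F$ on this rectangle, and let $C = 2M/\min(1,p-1)$.
Fix an interval $I=[t-h,t+h]$ in $[0,T]$.
Let $\beta$ be the curve in $\cR$ which is affine on $I$ and equals $\alpha$ outside the interior of $I$.
Its velocity $c$ on $I$ is the mean of $\alpha'$ over $I$.
Define $\delta \ge 0$ by
\begin{equation}
	\delta^2 = \frac{1}{2h} \int_I |\alpha'-c|^2 \,ds = 1-|c|^2.
\end{equation}
Since $\alpha-\beta$ vanishes at both ends of $I$, we have $|\alpha-\beta| \le \frac12 \int_I |\alpha'-c| \le h\delta$.
So on $I$,
\begin{equation}
	\big| \log (F_\beta/F_\alpha) \big| \le Mh\delta, \qquad |\beta'| = \sqrt{1-\delta^2} \le e^{-\delta^2/2}.
\end{equation}
If $\delta > Ch$, then $Mh\delta \le \min(1,p-1)\,\delta^2/2$, so \eqref{comp} holds.
Lemma \ref{slow} then gives $\delta=0$, a contradiction.
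Hence $\delta \le Ch$, and
\begin{equation}
	|\alpha(t+h) - 2\alpha(t) + \alpha(t-h)| = 2|\beta(t)-\alpha(t)| \le 2Ch^2.
\end{equation}
Dividing by $h^2$ and letting $h \to 0$ shows that the distribution $\alpha''$ is bounded by $2C$ on $(0,T)$.
\end{proof}

These two lemmas finish the proof of Theorem \ref{main}.

\begin{proof}[Proof of Lemma \ref{curves}]
By Lemmas \ref{exist} and \ref{end}, there is an optimal curve $\alpha=(x,y)$ on $[0,L]$ along which $u=x^2-y^2$ is non-negative and non-decreasing.
In particular $x \ge y$, so $y(L)=0$.
If $x(L)=0$, then $u$ vanishes identically, so $x_0=y_0$ and $\alpha=\sigma$.

Suppose that $x(L)>0$.
By Lemma \ref{chord}, $\alpha$ is $C^1$ on $[0,L)$.
Since $x'$ and $y'$ are non-positive, the inequality $u' \ge 0$ says that $x|x'| \le y|y'|$.
Therefore $|x'| \le y/x \to 0$ as $t \to L$, and so $\alpha'(t) \to (0,-1)$.
Thus $\alpha$ is $C^1$ on $[0,L]$ and meets $\partial Q$ orthogonally.
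Being monotone, it is simple, so it is in $\cC$.
\end{proof}

\section{Simons' cone}

In this section we prove Lemma \ref{notsigma}, so we assume that $x_0=y_0$.
For $p \ge 2n-1$ we compare the cone with a cylinder, as Ariturk did in the limit $p \to \infty$.

\begin{Lemma}
\label{cyl}
If $p \ge 2n-1$, then $\Lambda \ge (\sqrt8/e)^p \lambda(\sigma) > \lambda(\sigma)$.
\end{Lemma}

\begin{proof}
Let $\nu_d$ be the infimum in \eqref{rq} with $L=1$ and with weight $(1-t)^{d-1}$.
It is positive, by the Poincar\'e inequality on the unit ball of $\R^d$.
An admissible unit speed segment of length $L$ has $\lambda = L^{-p}\nu_n$ if it is vertical, and $\lambda = L^{-p}\nu_{2n-1}$ if it lies on the diagonal.
For $t$ in $[0,e]$, put $s=e-t$ and define
\begin{equation}
	\alpha(t) = \frac{(s,s)}{\sqrt2}, \qquad
	\beta(t) =
	\begin{cases}
		\big(1, \frac12 (1+\log s)^2 \big) & 1 \le s \le e, \\
		\big(1, \frac12 s^2 \big) & 0 \le s \le 1.
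	\end{cases}
\end{equation}
For $s>1$ we have $|\beta'| = (1+\log s)/s \le 1$ and $F_\beta = |\beta'|^{2m} F_\alpha$.
For $s<1$ we have $|\beta'|=s \le 1$ and $F_\beta=F_\alpha$.
Since $p-1 \ge 2m$, condition \eqref{comp} holds.
The curve $\beta$ traces a vertical segment of length $2$, so Lemma \ref{slow} gives $2^{-p}\nu_n \ge e^{-p}\nu_{2n-1}$.
The vertical segment starting at $(x_0,y_0)$ now shows that
\begin{equation}
	\Lambda \ge y_0^{-p}\nu_n \ge (\sqrt8/e)^p (\sqrt2\, y_0)^{-p} \nu_{2n-1} = (\sqrt8/e)^p \lambda(\sigma).
\end{equation}
Finally, $e^2<8$.
\end{proof}

From now on $p=2$.
Let $j$ be the first positive zero of the Bessel function $J_{m-1/2}$.
On $(0,j]$, define
\begin{equation}
	A = \sqrt t\, J_{m-1/2}(t), \quad B = \sqrt t\, J_{m+1/2}(t), \quad W = A^2+B^2, \quad q = \frac{j^2}{t^2}-1.
\end{equation}
The recurrence relations for Bessel functions \cite[\S 3.2]{Wa} read
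\begin{equation}
\label{AB}
	A' = \frac mt A - B, \qquad B' = A - \frac mt B.
\end{equation}
Near zero, $A$ and $B$ are comparable to $t^m$ and $t^{m+1}$.
Also $B>0$ on $(0,j]$, because $(t^mB)'=t^mA$.
In particular $W$ is comparable to $t^{2m}$ on $(0,j]$.
The next lemma derives Ariturk's criterion by means of a Pr\"ufer angle.

\begin{Lemma}
\label{crit}
If $\int_0^j q^2 W \,dt > 2\int_0^j W \,dt$, where the left side may be infinite, then $\lambda(\sigma)<\Lambda$.
\end{Lemma}

\begin{proof}
Rescale so that $\sigma$ has length $j$.
In this proof curves are traversed backwards, starting from $\partial Q$.
The test function $w=t^{-m}A$ solves $(t^{2m}w')' = -t^{2m}w$, so $\lambda(\sigma) \le 1$.
For $\epsilon>0$, consider the curve
\begin{equation}
	\beta(t) = \Big( \sqrt\epsilon\,(j^2-t^2) + it^2 \Big)^{1/2}, \qquad 0 \le t \le j.
\end{equation}
It ends at $(x_0,y_0)$, it has $F_\beta=t^{2m}$, and its speed is $a = (1+\epsilon)^{1/2}(1+\epsilon q^2)^{-1/4}$.
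Let $b = \frac12 - \frac14\min(q^2,N)$.
By hypothesis, we can fix $N$ large and $\kappa>0$ small so that
\begin{equation}
	\eta(t) = \frac{1}{W(t)} \int_0^t (b+2\kappa) W \,ds
\end{equation}
satisfies $\eta(j)<0$.
Note that $\eta=O(t)$, and that $a \le 1+\epsilon b+O(\epsilon^2)$ uniformly in $t$.

The angle $\theta=\arctan(B/A)$ extends continuously to $[0,j]$, takes values in $[0,\pi/2]$, and equals $\pi/2$ only at $j$.
So $\psi=\theta+\epsilon\eta$ satisfies $|\psi|<\pi/2$ on $[0,j]$ if $\epsilon$ is small.
By \eqref{AB}, we have $\theta' + \frac mt \sin 2\theta = 1$ and $W'/W = \frac{2m}{t}\cos 2\theta$.
Put $k=1+\epsilon\kappa$.
For small $\epsilon$, Taylor's theorem gives, uniformly on $(0,j]$,
\begin{equation}
	\psi' + \frac mt \sin 2\psi = 1+\epsilon(b+2\kappa)+O(\epsilon^2) \ge ka.
\end{equation}
Equivalently, the bounded function $z=\tan\psi$ satisfies $(t^{2m}z)' \ge ka\,t^{2m}(1+z^2)$.
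For any Lipschitz $w$ with $w(j)=0$, completing the square yields
\begin{equation}
	k\,(t^{2m} z w^2)' \ge t^{2m} \Big( k^2 a w^2 - \frac{|w'|^2}{a} \Big).
\end{equation}
The left side integrates to zero.
Thus the reversed arc length parametrization of $\beta$ has $\lambda \ge k^2 > 1$.
\end{proof}

We check the criterion with two exact integrals, of the type found in \cite[\S 5.14]{Wa}.

\begin{Lemma}
\label{bessel}
If $n \le 5$, then $\int_0^j q^2 W \,dt > 2\int_0^j W \,dt$.
\end{Lemma}

\begin{proof}
For $m=1$ the left side diverges at zero, so let $2 \le m \le 4$.
Put $D=A^2-B^2$ and $E=2AB$.
By \eqref{AB}, we have $W'=2mD/t$, $D'=2mW/t-2E$, and $E'=2D$.
Hence $(tW-mE)'=W$ and
\begin{equation}
	\bigg( \frac Wt - \frac{mE}{t^2} + \frac{2mD+3W}{2t^3} \bigg)' = -\frac{W}{t^2} + \Big( 2m^2-\frac92 \Big) \frac{W}{t^4}.
\end{equation}
Both primitives vanish at zero, while $E(j)=0$ and $D(j)=-W(j)$.
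Let $\mu_r$ be the mean of $(j/t)^r$ with respect to $W\,dt$ on $(0,j)$.
Integrating the two identities gives $\int_0^j W \,dt = jW(j)$ and
\begin{equation}
\label{moments}
	j^2(1+\mu_2) = m-\frac32 + \Big( 2m^2-\frac92 \Big) \mu_4.
\end{equation}
Suppose the mean of $q^2$ is at most $2$.
Then $\mu_4 \le 2\mu_2+1$.
Also $\mu_2-1 \le \sqrt2$ by the Cauchy--Schwarz inequality, so $1+\mu_2 < 7/2$.
Now \eqref{moments} implies
\begin{equation}
	j^2 \le 4m^2-9 - \frac{2m^2-m-3}{1+\mu_2} < 4m^2-9-\frac27 (2m^2-m-3).
\end{equation}
For $m=2,3,4$, the right side is less than $7$, $27$, $48$, respectively.
But $j$ exceeds $4.49$, $5.76$, $6.98$, respectively \cite[Table 10.6]{AS}, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{notsigma}]
Apply Lemma \ref{cyl} if $p \ge 2n-1$.
Apply Lemmas \ref{crit} and \ref{bessel} if $p=2$ and $n \le 5$.
\end{proof}

\end{document}
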